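\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title{\bf A short real-variable proof of unique continuation for the
one-dimensional time-fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Li and Yamamoto that a solution
of the one-dimensional time-fractional diffusion equation of order
$\alpha\in(0,1)$ is determined by its values over any open subinterval,
with no initial or boundary condition. A Laplace transform over the finite
time interval yields a single inequality. A classical moment lemma, which we
also prove, is then applied to it once in space and once in time.
\end{abstract}

\section{Introduction and main result}

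A standard model for diffusion in which the mean square displacement grows
like $t^\alpha$, $0<\alpha<1$, is the equation
\begin{equation}
\label{equ-gov}
\partial_t^\alpha u(x,t)=u_{xx}(x,t),\quad (x,t)\in(0,1)\times(0,T).
\end{equation}
Here $\partial_t^\alpha=J^{1-\alpha}\partial_t$ is the Caputo derivative, and
$$
J^\beta f(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}f(\tau)\,d\tau,
\quad \beta>0,
$$
is the Riemann--Liouville integral (see, e.g., Podlubny \cite{P99}).

For parabolic equations, unique continuation from a subdomain requires no
knowledge of initial or boundary values (see Saut and Scheurer \cite{SS87}).
The first results for fractional equations did require such knowledge. Xu,
Cheng and Yamamoto \cite{XCY11}, Cheng, Lin and Nakamura \cite{CLN13} and Lin
and Nakamura \cite{LN16} assumed a zero initial value, while Sakamoto and
Yamamoto \cite{SY11} and Jiang, Li, Liu and Yamamoto \cite{JLLY} assumed a
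homogeneous boundary condition. Li and Yamamoto \cite{LY19} removed both
assumptions for \eqref{equ-gov}. They continue the solution beyond $t=T$
through an auxiliary initial-boundary value problem, estimate it by means of a
fractional Theta function, and then use the Phragm\'en--Lindel\"of principle,
the Titchmarsh convolution theorem and uniqueness for the auxiliary problem.
Li, Liu and Yamamoto \cite{LLY23} extended the result to weak solutions and
bounded potentials. They too continue the solution in time, now by an
eigenfunction expansion, and they use the Phragm\'en--Lindel\"of and Liouville
theorems. Rundell and Yamamoto \cite[Proposition 5]{RY20} gave a shorter
argument, based on a Mittag-Leffler series and the Titchmarsh theorem, in the
case of a zero initial value. Lin and Nakamura \cite{LN21} studied multi-term
equations in all dimensions, without an initial condition, by
pseudo-differential Carleman estimates.

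The purpose of this note is to prove the theorem of \cite{LY19} with none of
these tools.

\begin{theorem}[Li and Yamamoto \cite{LY19}]
\label{theorem-unique}
Let $T>0$, and let $u\in L^\infty(0,T;H^2(0,1))$ solve \eqref{equ-gov}. If $u$
vanishes in $I\times[0,T]$ for some non-empty open interval $I\subset(0,1)$,
then $u$ vanishes in $[0,1]\times[0,T]$.
\end{theorem}

We use the equation only in the integrated form
\begin{equation}
\label{equ-int}
u(x,t)-u_0(x)=J^\alpha u_{xx}(x,t),
\end{equation}
where $u_0=u(\cdot,0)$ is unknown. This follows from \eqref{equ-gov} because
$J^\alpha J^{1-\alpha}=J^1$. For the generalized Caputo derivative used in
\cite{LLY23}, it is the definition of a solution. Note that \eqref{equ-int}
and $u\in L^\infty(0,T;H^2(0,1))$ give $u_0\in L^2(0,1)$ and
$u\in C([0,T];L^2(0,1))$.

From \cite{LY19} we keep the reduction to a lateral Cauchy problem, and the
idea of detecting $u_0$ by playing $e^{s^{\alpha/2}}$ against $e^{-sT}$ for a
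large Laplace parameter $s$. The simplification is that we stop the Laplace
integral at $T$. The fractional integral then obeys its usual transformation
rule up to an error of size $e^{-sT}$, so that no solution has to be extended,
represented or constructed. Moreover, the estimate which gives $u_0=0$ also
gives $u=0$. Truncated Laplace transforms are familiar for equations without
memory. They appear in the enclosure method (e.g., Ikehata and Kawashita
\cite{IK09}) and, together with the moment lemma below, in the proof of
Lyubich's uniqueness theorem for abstract Cauchy problems (see Pazy
\cite[Section 4.1]{Pa83}).

\section{Proof of Theorem \ref{theorem-unique}}

We prove two lemmas on functions of one variable, and then apply them to the
lateral Cauchy problem. For $f\in L^1(0,T)$ we write
$$
\widehat f(s)=\int_0^T e^{-st}f(t)\,dt,\quad s>0.
$$

\begin{lem}
\label{lem-Laplace}
For $f\in L^1(0,T)$ and $s>0$, we have
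$$
\bigl|\widehat f(s)-s^\alpha\widehat{J^\alpha f}(s)\bigr|
\le e^{-sT}\|f\|_{L^1(0,T)}.
$$
\end{lem}

\begin{proof}
Fubini's theorem and the identity
$\frac{s^\alpha}{\Gamma(\alpha)}\int_\tau^\infty(t-\tau)^{\alpha-1}e^{-st}dt
=e^{-s\tau}$ give
$$
\widehat f(s)-s^\alpha\widehat{J^\alpha f}(s)
=\int_0^T f(\tau)\left(\frac{s^\alpha}{\Gamma(\alpha)}
\int_T^\infty(t-\tau)^{\alpha-1}e^{-st}\,dt\right)d\tau.
$$
Since $(t-\tau)^{\alpha-1}\le(t-T)^{\alpha-1}$, the same identity shows that
the factor in parentheses lies between $0$ and $e^{-sT}$.
\end{proof}

The second lemma is a form of the classical theorem on bounded moments, and
its proof goes back to Phragm\'en (see Mikusi\'nski \cite{M59} and
\cite[Section 4.1]{Pa83}). A variant is obtained by complex analysis in
\cite[Corollary 2.1]{LY19}.

\begin{lem}
\label{lem-moment}
Let $f\in L^1(0,L)$ and $F(\lambda)=\int_0^L e^{-\lambda y}f(y)\,dy$. If
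$F(\lambda)=O(e^{-a\lambda})$ as $\lambda\to+\infty$ for each $a\in(0,L)$,
then $f=0$ almost everywhere.
\end{lem}

\begin{proof}
Fix $0<b<a<L$. Integrating the exponential series term by term, we find for
large $\lambda$ that
\begin{align*}
\left|\int_0^L\Bigl(1-\exp\bigl(-e^{\lambda(b-y)}\bigr)\Bigr)f(y)\,dy\right|
&=\left|\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k!}e^{k\lambda b}F(k\lambda)\right|
\\
&\le C\sum_{k=1}^\infty\frac{e^{-k\lambda(a-b)}}{k!}.
\end{align*}
As $\lambda\to\infty$, the last sum tends to $0$. The factor multiplying
$f(y)$ stays in $[0,1]$, and tends to $1$ for $y<b$ and to $0$ for $y>b$. By
dominated convergence, $\int_0^b f(y)\,dy=0$. This holds for all $b\in(0,L)$,
so $f=0$ almost everywhere.
\end{proof}

We can now treat the lateral Cauchy problem.

\begin{lem}
\label{lem-Cauchy}
Let $\ell>0$. Suppose that $u\in L^1(0,T;H^2(0,\ell))$ and $u_0\in L^2(0,\ell)$
satisfy \eqref{equ-int} in $(0,\ell)\times(0,T)$, and that
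$u(0,\cdot)=u_x(0,\cdot)=0$ in $(0,T)$. Then $u_0=0$ and $u=0$ almost
everywhere.
\end{lem}

To deduce Theorem \ref{theorem-unique}, take $x_0\in I$ and apply
Lemma \ref{lem-Cauchy} to $u(x_0+x,t)$ with $\ell=1-x_0$ and to $u(x_0-x,t)$
with $\ell=x_0$. Thus $u=0$ almost everywhere, and the continuity in $t$ noted
above gives $u(\cdot,t)=0$ for every $t\in[0,T]$.

\begin{proof}[Proof of Lemma \ref{lem-Cauchy}]
For $s>0$ put
$$
U(x,s)=\int_0^T e^{-st}u(x,t)\,dt,\qquad z=s^{\alpha/2},\qquad
m(s)=s^{\alpha-1}(1-e^{-sT}).
$$
Below, $C$ denotes constants independent of $x$ and $s$. We have
$U(\cdot,s)\in H^2(0,\ell)$ and $U(0,s)=U_x(0,s)=0$. Also $|U(x,s)|\le C$,
because $H^2(0,\ell)\subset C[0,\ell]$. By \eqref{equ-int},
$s^\alpha\widehat{J^\alpha u_{xx}}=z^2U-m(s)u_0$. Hence
Lemma \ref{lem-Laplace}, applied to $u_{xx}(x,\cdot)$, gives
\begin{equation}
\label{equ-ode}
U_{xx}-z^2U=-m(s)u_0+R,\qquad \|R(\cdot,s)\|_{L^1(0,\ell)}\le Ce^{-sT}.
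\end{equation}
Variation of constants yields
$zU(x,s)=\int_0^x\sinh(z(x-y))\,\bigl(R(y,s)-m(s)u_0(y)\bigr)\,dy$, and so
\begin{equation}
\label{esti-key}
\left|zU(x,s)+m(s)\int_0^x\sinh(z(x-y))\,u_0(y)\,dy\right|
\le Ce^{\ell z-sT},\quad 0\le x\le\ell.
\end{equation}
Since $z=o(s)$, the right-hand side is $O(e^{-as})$ as $s\to\infty$ for each
$a<T$.

First take $x=\ell$ in \eqref{esti-key}. As $U$ is bounded, we obtain for
large $s$ that
$$
\left|\int_0^\ell\sinh(z(\ell-y))\,u_0(y)\,dy\right|
\le\frac{Cz}{m(s)}\le Cz^{2/\alpha}.
$$
The functions $2\sinh(z(\ell-y))$ and $e^{z(\ell-y)}$ differ by at most $1$ on
$[0,\ell]$. Therefore
$$
\int_0^\ell e^{-zy}u_0(y)\,dy=O\bigl(z^{2/\alpha}e^{-\ell z}\bigr)
\quad\mbox{as $z\to\infty$},
$$
and Lemma \ref{lem-moment} with $L=\ell$ gives $u_0=0$.

Now \eqref{esti-key} shows that $U(x,s)=O(e^{-as})$ for each $x\in[0,\ell]$
and each $a<T$. Lemma \ref{lem-moment} with $L=T$ gives $u(x,\cdot)=0$.
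\end{proof}

\section{Concluding remarks}

The same proof covers weak solutions. Suppose only that
$u\in L^2((0,1)\times(0,T))$ and $u_0\in L^2(0,1)$, and that $v=J^\alpha u$
satisfies $v_{xx}=u-u_0$ in the sense of distributions. Then
$v\in L^2(0,T;H^2(0,1))$, and $v$ vanishes in $I\times(0,T)$ if $u$ does.
Lemma \ref{lem-Laplace}, applied to $u(x,\cdot)$, shows that $U=\widehat v$
satisfies \eqref{equ-ode} with $m(s)=s^{-1}(1-e^{-sT})$. Since $z/m(s)$ is
still bounded by a power of $z$ for large $s$, the argument above gives
$u_0=0$ and $v=0$, whence $u=u_0+v_{xx}=0$. This recovers the unique
continuation result of \cite{LLY23} for the zero potential.

The spatial operator enters only through the explicit kernel in
\eqref{esti-key}. We have not treated the potentials of \cite{LLY23} or the
multidimensional equations of \cite{LN21}. It would be of interest to see how
far the truncated transform shortens the proofs in those settings.

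\end{document}
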